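\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[Nilpotent subgroups modulo the Fitting subgroup]
{Nilpotent subgroups modulo the Fitting subgroup and the largest
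character degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b(G)$ be the largest irreducible character degree of a finite group
$G$, and let $H\leq G$. We show that $|H\bF(G)/\bF(G)|\leq b(G)$ if $H$ is
abelian. If $H$ is nilpotent and $p$ is the smallest prime dividing $|H|$,
we show that $|H\bF(G)/\bF(G)|\leq b(G)^{1+1/p}$. The exponent is best
possible when $p$ is $2$ or a Mersenne prime.
\end{abstract}

\maketitle

\section{Introduction}

Write $\bF(G)$ for the Fitting subgroup of a finite group $G$ and $b(G)$
for the largest degree of an irreducible character of $G$. A conjecture of
Gluck \cite{Gluck}, recently proved by Zhang \cite{Zhang}, says that
$|G:\bF(G)|\leq b(G)^2$ when $G$ is solvable. For arbitrary $G$, Hung and
Yang \cite{HY} studied the corresponding problem for a single subgroup $H$.
Let $\pi$ be the set of primes dividing $|H|$. Their main theorem is that
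$|H\bO_\pi(G)/\bO_\pi(G)|\leq b(G)$ if $H$ is abelian. The subgroup
$\bO_\pi(G)$ can be far from nilpotent, and it is all of $G$ as soon as
$|H|$ and $|G|$ have the same prime divisors.

Does the bound survive when only $\bF(G)$ is factored out?

We show that it does. Since $H\cap\bF(G)\leq\bO_\pi(G)$, this contains the
theorem of Hung and Yang.

\begin{theorem}\label{thmA}
If $H$ is an abelian subgroup of a finite group $G$, then
\[|H\bF(G)/\bF(G)|\leq b(G).\]
\end{theorem}

Equality holds for a cyclic complement in a Frobenius group with abelian
kernel. For solvable $G$, Theorem~\ref{thmA} can be deduced from a regular
orbit theorem of Yang \cite{Yang}. In a nonsolvable irreducible linear
group, an abelian subgroup may be larger than the module, so regular orbits
are not available.

Nilpotent subgroups require a larger exponent. For a Sylow $p$-subgroup $P$
of a nonabelian group $G$, Qian and Shi \cite{QS} obtained
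$|P/\bO_p(G)|<b(G)^2$. The right-hand side was lowered to
\begin{equation}\label{old}
(b(G)^p/p)^{1/(p-1)}
\end{equation}
by Lewis \cite{Lewis} for $p$-solvable groups and by Qian and Yang
\cite{QY} in general. Hung and Yang \cite[Theorem 1.2]{HY} showed that
\eqref{old} bounds $|H\bO_\pi(G)/\bO_\pi(G)|$ for every nilpotent $H$,
where $p=\min\pi$. For solvable $G$, an orbit theorem of Xu and Yang
\cite{XY} gives the same bound modulo $\bF(G)$. The exponent $p/(p-1)$ in
all these results goes back to Isaacs \cite{Isaacs}. Our second theorem
lowers it.

\begin{theorem}\label{thmB}
Let $H$ be a nilpotent subgroup of a finite group $G$, and let $p$ be a
prime such that no smaller prime divides $|H\bF(G)/\bF(G)|$. Then
\[|H\bF(G)/\bF(G)|\leq b(G)^{1+1/p}.\]
If $b(G)<p^p$, then $|H\bF(G)/\bF(G)|\leq b(G)$.
\end{theorem}

For $H\not\leq\bF(G)$ the resulting bound never exceeds \eqref{old}, and it
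is strictly smaller when $b(G)>p^p$. In particular, the exponent valid for
all nilpotent subgroups drops from $2$ to $3/2$. To our knowledge this is
new even for Sylow subgroups of solvable groups.

The usual examples of coprime actions without a regular orbit show that
the theorem is sharp. Suppose that $p$ is $2$ or a Mersenne prime, and let
$G$ be the direct product of $n$ copies of $\mathrm{AGL}_1(p+1)\wr C_p$.
Then $\bO_p(G)=1$, $b(G)=p^{pn}$, and a Sylow $p$-subgroup has order
$p^{(p+1)n}$.

Section~\ref{sec-simple} deals with automorphisms of simple groups and
depends on their classification. Section~\ref{sec-orbits} contains the
orbit theorems that produce the exponent $1+1/p$. Theorem~\ref{thmB} is
proved in Section~\ref{sec-nilpotent}, by a reduction that also yields
Theorem~\ref{thmA} in Section~\ref{sec-abelian}.

All groups and modules are finite, and modules may have mixed
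characteristic. The stabilizer in $H$ of a point, subset or character $x$
is $H_x$. Given a prime $p$, we call a group \emph{admissible} if it is
nilpotent and its order has no prime divisor less than $p$, and we put
$\kappa=p^{1/(p-1)}$. We freely use that $b(X)\leq b(G)$ for a section $X$
of $G$, and that $b(G)\leq|G:X|\,b(X)$ for a subgroup $X$.

\section{Nilpotent automorphism groups of simple groups}\label{sec-simple}

We rely on two known bounds. An admissible subgroup of $\Sy_n$ has order at
most $\kappa^{n-1}$ \cite[Lemma 3.1]{HY}. The second bound is part of
Vdovin's determination \cite{Vdovin} of the largest nilpotent subgroups of
the simple groups.

\begin{lemma}[Vdovin]\label{vdovin}
Let $N$ be a nilpotent subgroup of a simple group $S$. If $S$ is of Lie
type in characteristic $\ell$ and is not $\PSL_2(q)$, $\PSU_3(3)$ or
$\PSU_4(2)$, then $|N|\leq|S|_\ell$. If $S$ is sporadic, then $|N|$ is at
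most the order of some Sylow subgroup of $S$.
\end{lemma}

\begin{theorem}\label{simple}
Let $S$ be a nonabelian simple group and $p$ a prime. Let $b=b(S)$, and let
$a$ be the largest order of an admissible subgroup of $\Aut(S)$. Then at
least one of the following holds.
\begin{enumerate}
\item[(i)] $a\leq b$.
\item[(ii)] There are $\theta,\eta\in\Irr(S)$ of different degrees such
that $|B_\theta|^p\leq\theta(1)^p\eta(1)$ for every admissible
$B\leq\Aut(S)$.
\item[(iii)] $(\kappa a)^p\leq b^{p+1}$.
\end{enumerate}
If $b<p^p$, then \textup{(i)} holds unless $S=\PSL_2(8)$ and $p=3$.
\end{theorem}

\begin{proof}
Data on individual groups are taken from \cite{Atlas}. In every case
$b\geq5$, so the last assertion concerns only odd $p$. Let $o$ be the
largest order of an admissible subgroup of $\Out(S)$.

\medskip
1) \textbf{$S=\Al_n$ with $n\geq7$.} For $n=7,8,9,10,11,13$ we have
$b=35$, $70$, $216$, $567$, $2310$, $21450$. Thus $b\geq3^{n/2}$ for
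$9\leq n\leq17$, and then for all $n\geq9$ because
$\Al_9\times\Al_{n-9}\leq\Al_n$. If $p$ is odd, then
$a\leq3^{(n-1)/2}\leq b$. If $p=2$, then $(2a)^2\leq4^n\leq b^3$.

\medskip
2) \textbf{Sporadic groups, ${}^2F_4(2)'$ and $\PSU_3(3)$.} By
Lemma~\ref{vdovin} and \cite{Atlas}, nilpotent subgroups of $S$ have order
at most $b$. (For the last two groups, note that a nilpotent subgroup is a
$2$-group or centralizes an element of odd prime order.) As
$|\Out(S)|\leq2$ and $b\geq16$, we get (i) for odd $p$ and (iii) for $p=2$.

\medskip
3) \textbf{$S=\PSL_2(q)$ with $q=\ell^f\geq5$.} By Dickson's list,
nilpotent subgroups of $S$ have order at most $q+1$. If $q=5$, then (i)
holds for odd $p$. For $p=2$ we have $a=8$, and (ii) holds with degrees $5$
and $4$. If $q=8$, a character $\theta$ of degree $9$ has stabilizer $S$ in
$\Aut(S)$, so (ii) holds with $\eta=1_S$, and (i) holds for $p\geq5$.
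Assume now that $q\neq5,8$. Then $b=q+1$, and $S$ has a character of degree
$q$.

Let $p=2$. If $q=9$, a character $\theta$ of degree $8$ has stabilizer of
index $2$ in $\Aut(S)$. Hence $|B_\theta|\leq20$, and (ii) holds with
$\eta(1)=9$. For other $q$, (ii) follows once $a\leq(q+1)\sqrt q$. This is
clear for $q\neq27$, since then $|\Out(S)|^2\leq q$. If $q=27$ and $B$ is
nilpotent with $|B|>28\sqrt{27}$, then $|B\cap S|>24$. So $B\cap S$ is a
Sylow $3$-subgroup of $S$, which is self-centralizing in $\Aut(S)$. Then
$B$ is a $3$-group and $|B|\leq81$, a contradiction.

Let $p$ be odd, so that $o\mid f$. If $o=1$ we have (i), so let $o\geq p$.
If $\ell\geq p$, then $p^p\leq o^p\leq p^o\leq q$. Thus $b>p^p$, and (ii)
holds with degrees $q+1$ and $q$.

If $\ell<p$, we prove (i) by the method of \cite[Theorem 2.2]{HY}. Let $B$
be admissible. We may assume that $1<B\cap S<B$. Then $B\cap S$ is cyclic
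of order dividing $q-\epsilon$, with $\epsilon=\pm1$. Let $r$ be a
primitive prime divisor of $\ell^f-1$ if $\epsilon=1$, and of $\ell^{2f}-1$
if $\epsilon=-1$. In the one case $(q,\epsilon)=(64,1)$ where there is
none, take $r=7$. Then $r\mid q-\epsilon$ and $r>f$. Moreover
$\ell^j\not\equiv\pm1\pmod r$ whenever $x\mapsto x^{\ell^j}$ is an
automorphism of $\FF_q$ of odd order greater than $1$. Comparing
eigenvalues, we see that no element of $B\setminus S$ centralizes an
element of order $r$ in $S$. Since $B$ is nilpotent and $B\setminus S$
contains an $r'$-element, $r$ does not divide $|B\cap S|$. Hence
$|B|\leq f(q+1)/r<b$.

\medskip
4) \textbf{$\PSL_3(4)$, $\PSU_3(5)$ and $\PSU_3(8)$.} Let $\theta$ be the
Steinberg character. By Lemma~\ref{vdovin}, $a\leq o\,\theta(1)$, which
gives (i) for $p\geq5$. For $p\leq3$ we have $b>p^p$. The outer
automorphism groups are $C_2\times\Sy_3$, $\Sy_3$ and $C_3\times\Sy_3$.
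Choose $\eta$ of degree $63$, $126$ and $513$ respectively. Then
$o^p\leq\eta(1)$, giving (ii), unless $S=\PSU_3(8)$ and $p=3$. In that case
the order of an admissible subgroup of $S$ divides $3^4\cdot7\cdot19$ and
is at most $512$, so it is at most $399$. Now (ii) follows from
$(9\cdot399)^3\leq512^3\cdot513$.

\medskip
5) \textbf{The other groups of Lie type, with $p=2$.} Here and in 6) we
view $\PSU_4(2)$ as $\PSp_4(3)$. Let $S$ be defined over $\FF_q$, where
$q=\ell^f$, and let $u=|S|_\ell$ be the degree of the Steinberg character.
Then $u\leq b$, and $a\leq uo$ by Lemma~\ref{vdovin}. So (iii) follows from
\begin{equation}\label{star}
(\kappa o)^p\leq u.
\end{equation}
For $p=2$ it suffices to check that $4|\Out(S)|^2\leq u$. Note that
$2f\leq q$.

For $\PSL_3(q)$ and $\PSU_3(q)$ the inequality is
$16(3,q\mp1)^2f^2\leq q^3$, which holds for all groups not treated above.
For $\PSL_n(q)$ and $\PSU_n(q)$ with $n\geq4$ and $q\geq3$, use
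$|\Out(S)|\leq q(q+1)$ and $u\geq q^6$. If $q=2$, then $n\geq5$,
$|\Out(S)|\leq6$ and $u\geq2^{10}$. For twisted or untwisted types $D_n$
and $E_6$, use $|\Out(S)|\leq24f\leq12q$ and $u\geq q^{12}$. For Suzuki
groups, $|\Out(S)|=f$ and $u=q^2$. In all other cases $|\Out(S)|\leq2f$ and
$u\geq4q^2$.

\medskip
6) \textbf{The other groups of Lie type, with $p$ odd.} If $o=1$ we have
(i). So let $o\geq p$, in which case \eqref{star} also implies $b>p^p$. It
is therefore enough to prove (i) or \eqref{star}.

Let $f_0$ and $f_0d_0$ be the largest divisors of $f$ and $|\Out(S)|$,
respectively, with no prime factor less than $p$. Then $d_0$ divides
$(n,q\mp1)$ for $\PSL_n(q)$ and $\PSU_n(q)$. It divides $3$ for $D_4$,
${}^3D_4$, $E_6$ and ${}^2E_6$, and it is $1$ otherwise.

Suppose first that $f_0^p\leq q$. If $d_0=1$, then $\kappa\leq f_0^{1/2}$
and $(\kappa o)^p\leq q^{3/2}\leq u$. If $d_0=3$, then $p=3$ and
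$(\kappa o)^3\leq141f_0^3\leq141q$. This gives \eqref{star} if
$u\geq q^{12}$, or if $u=q^3$ and $q\geq13$. The only groups left are
$\PSL_3(7)$ and $\PSU_3(11)$, where $f_0=1$ and $141\leq u$. If $d_0\geq5$,
then $S$ is linear or unitary with $n\geq d_0\geq p$ and $q\geq4$. Since
$d_0\leq q+1\leq q^{7/6}$ and $\kappa^p\leq2p$, we get
\[(\kappa o)^p\leq2d_0^{\,n+1}q\leq q^{3/2+7(n+1)/6}\leq q^{n(n-1)/2}=u.\]

Suppose now that $f_0^p>q$. Then $f_0\geq p$, so $q\geq8$ and
$\ell^f<f_0^p\leq p^{f_0}$. Hence $\ell<p$. The inner-diagonal
automorphisms in an admissible group $B$ thus form a nilpotent group of
semisimple elements. By \cite[II.5.16]{SS}, such a group normalizes a
Frobenius-stable maximal torus of the adjoint algebraic group. Writing $T$
for the corresponding finite torus and $W$ for the Weyl group, we get
\[|B|\leq gf\,|T|\,|W|_{2'},\]
where $g=3$ for $D_4$ and ${}^3D_4$, and $g=1$ otherwise. Let $r$ be the
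rank of the algebraic group.

For Suzuki and Ree groups, $|T|\leq(\sqrt q+1)^r$, and $(r,|W|_{2'},u)$ is
$(2,1,q^2)$, $(2,3,q^3)$ or $(4,9,q^{12})$. This gives $|B|\leq u$.
Otherwise $|T|\leq(q+1)^r$, and so
\[\frac{|B|}{u}\leq gf\prod_m\frac{(q+1)\,m_{2'}}{q^{m-1}},\]
where $m$ runs over the $r$ degrees of $W$. The degree $2$ occurs once and
contributes at most $9/8$. The degree $3$ contributes less than $1$, and
each degree $m\geq4$ contributes at most $(q+1)/q^3$. Thus $|B|\leq u$
unless $W$ has type $A_2$. In type $A_2$ we have
$|B|\leq3f(q+1)^2\leq q^3$ for $q\geq27$. Only $\PSL_3(8)$ remains, where
$p=o=3$ and \eqref{star} holds.
\end{proof}

\section{Large orbits of nilpotent groups}\label{sec-orbits}

Let $H\leq R_1\times\dots\times R_n$, where $R_i$ acts on a set $X_i$. Let
$H^{(i)}$ be the projection to $R_i$ of the group of elements of $H$ whose
first $i-1$ coordinates are trivial. For $x=(x_i)\in\prod X_i$, the group
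$H_x$ has a normal series whose factors embed in the groups
$H^{(i)}_{x_i}$. In particular,
\begin{equation}\label{prod}
|H|=\prod_i|H^{(i)}|\qquad\text{and}\qquad
|H_x|\leq\prod_i|H^{(i)}_{x_i}|.
\end{equation}
Combining this filtration with a coloring of the coordinates is a standard
way to treat wreath products; see \cite[\S3]{Zhang}, for example. We apply
it to $p+1$ points at once.

\begin{lemma}\label{partition}
Let $T$ be an admissible permutation group on $\Omega$. Then $\Omega$ is a
disjoint union of possibly empty sets $\Delta_0,\dots,\Delta_p$ with
$\prod_{j=0}^p|T_{\Delta_j}|\leq|T|$.
\end{lemma}

\begin{proof}
By \eqref{prod} and induction on $|\Omega|$, we may assume that $T$ is
transitive. Then $T$ lies in an iterated wreath product $\Gamma$ of cyclic
groups of prime orders at least $p$. We construct a partition that works
for every subgroup of $\Gamma$, and in which $\Delta_0$ is not
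$\Gamma$-conjugate to any other $\Delta_j$. If $|\Omega|=1$, take
$\Delta_0=\Omega$.

Given such a partition for $\Gamma$, consider $\Gamma\wr C_r$ acting on
$\Omega\times\{1,\dots,r\}$, where $r\geq p$ is prime. Let $\sigma_i$ be
the transposition of $0$ and $\min(i,p)$, and put
\[\Delta_j'=\bigcup_{i=1}^r\Delta_{\sigma_i(j)}\times\{i\}.\]
The set $\Delta_0'$ meets no block in a conjugate of $\Delta_0$. For
$j\geq1$, the set $\Delta_j'$ meets some but not all blocks in a conjugate
of $\Delta_0$. Hence $\Delta_j'$ is not conjugate to $\Delta_0'$, and its
stabilizer lies in the base group $\Gamma^r$.

Let $T\leq\Gamma\wr C_r$ and $K=T\cap\Gamma^r$. By \eqref{prod},
$\prod_j|K_{\Delta_j'}|\leq\prod_i|K^{(i)}|=|K|$. Passing from $K$ to $T$
changes only the factor with $j=0$, and multiplies it by at most $|T:K|$.
\end{proof}

\begin{lemma}\label{wreath}
Let $R$ act on $X$, preserving a subset $X_0$ and a positive function $d$
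on $X$. Let $H\leq R\wr\Sy_n$ be admissible, and let $\pi$ be the set of
primes dividing $|H|$. Suppose that for every nilpotent $\pi$-subgroup $B$
of $R$ there are $x_0\in X_0$ and $x_1,\dots,x_p\in X\setminus X_0$, not
necessarily distinct, with
\[\prod_{j=0}^p\frac{|B_{x_j}|}{d(x_j)}\leq|B|.\]
Then some $y\in X^n$ satisfies $(|H_y|/d(y))^{p+1}\leq|H|$, where $d(y)$ is
the product of the values of $d$ on the coordinates of $y$.

In particular, if $X\neq0$ is an $R$-module on which every such $B$ has a
regular orbit, then $|H_y|^{p+1}\leq|H|$ for some $y\in X^n$.
\end{lemma}

\begin{proof}
Put $K=H\cap R^n$ and $T=H/K\leq\Sy_n$, and take
$\Delta_0,\dots,\Delta_p$ from Lemma~\ref{partition}. We define
$y_0,\dots,y_p\in X^n$ as follows. Their $i$th coordinates are the $p+1$
points given for $K^{(i)}$, arranged so that the point in $X_0$ goes to the
$y_j$ with $i\in\Delta_j$. Then the image of $H_{y_j}$ in $T$ stabilizes
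$\Delta_j$. By \eqref{prod},
\[\prod_j\frac{|H_{y_j}|}{d(y_j)}\leq
\prod_j|T_{\Delta_j}|\cdot\prod_i|K^{(i)}|\leq|H|,\]
so one of the $y_j$ will do. For the last assertion take $d=1$ and
$X_0=\{0\}$.
\end{proof}

Orbit sizes alone cannot give Theorem~\ref{thmB} for $p=2$. A Sylow
$2$-subgroup of $\GL_8(3)$ has order $2^{19}$, while its orbits on vectors
have size at most $2^{12}$. As in \cite{Zhang}, we also use characters of
the stabilizer, though through a different invariant. For a group $X$, put
\[w(X)=|X|/2^t,\]
where $t$ is the largest number of nonabelian factors in a subnormal series
of $X$.

\begin{lemma}\label{weight}
Let $Y\leq X$ and $N\trianglelefteq X$.
\begin{enumerate}
\item[(a)] $1\leq w(Y)\leq w(X)\leq w(N)\,w(X/N)$.
\item[(b)] If $\theta\in\Irr(N)$, then
$b(X)\geq\theta(1)|X:N|/w(X_\theta/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When a subnormal series of $X$ is intersected with $Y$, each factor is
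either unchanged or replaced by a proper subgroup. This gives
$w(Y)\leq w(X)$, and likewise $1\leq w(Y)$. Series of $N$ and $X/N$ can be
joined, which completes (a).

Let $K\trianglelefteq L$ with $L/K$ nonabelian, and let
$\varphi\in\Irr(K)$. Then some irreducible character of $L$ over $\varphi$
has degree at least $2\varphi(1)$. This is clear if $\varphi$ does not
extend to $L$, and otherwise it follows from Gallagher's theorem. Apply
this along a subnormal series from $N$ to $X_\theta$, and then use the
Clifford correspondence, to get (b).
\end{proof}

The next lemma handles the one family that Lemma~\ref{wreath} will miss.
Let $\Gamma_0$ be a Sylow $2$-subgroup of $\GL_2(3)$. It is semidihedral of
order $16$ and is transitive on the set $\Omega_0$ of nonzero vectors of
$E_0=\FF_3^2$. Let $\Gamma_k=\Gamma_{k-1}\wr C_2$ act on
$E_k=E_{k-1}\oplus E_{k-1}$, and put
$\Omega_k=\Omega_{k-1}\times\Omega_{k-1}$.

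\begin{lemma}\label{exceptional}
If $N\leq\Gamma_k$, then $w(N_v)^3\leq|N|$ for some $v\in E_k$.
\end{lemma}

\begin{proof}
Take logarithms to base $2$, and put $s(v)=\log|N|-3\log w(N_v)$.

\medskip
1) \emph{If $N$ is transitive on $\Omega_k$ and $v\in\Omega_k$, then
$s(v)\geq1$. If also $k\geq1$, then $s(v)\geq2$.}

Write $g(C)=3\log w(C)-\log|C|$, so that $s(v)=3\cdot2^k-g(N_v)$. The group
$N_v$ embeds in the iterated wreath product of $k+1$ copies of $C_2$. Let
$g_k$ be the maximum of $g$ over the subgroups of this wreath product. Then
$g_0=2$, and $g_1=4$ because $w(D_8)=4$. Lemma~\ref{weight}(a) gives
$g_k\leq2g_{k-1}+2$. Hence $g_k\leq3\cdot2^k-2$ for $k\geq1$, as required.

\medskip
2) \emph{If $N\trianglelefteq M\leq\Gamma_k$, then at least one of the
following holds.}
\begin{enumerate}
\item[(A)] \emph{There are $x,y\in E_k$ in different $M$-orbits with
$2s(x)+s(y)\geq0$.}
\item[(B)] \emph{$s\geq0$ on $\Omega_k$.}
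\end{enumerate}

Either alternative gives $\max s\geq0$, so 2) implies the lemma. Note that
$s$ is constant on $M$-orbits. If (A) holds, then $x$ may be taken to be
any prescribed point where $s$ is largest. If (B) holds and (A) fails, then
the $M$-orbit of such a point is $\Omega_k$.

We prove 2) by induction on $k$. Let $k=0$. If $N$ has a regular orbit,
then (A) holds with $x$ regular and $y=0$. Otherwise $N$ contains the four
noncentral involutions of $\Gamma_0$. Then $|N|\geq8$ and (B) holds.

Let $k\geq1$, and write $E_k=E'\oplus E''$ and
$\Omega_k=\Omega'\times\Omega''$. Let $M_0$ and $N_0$ be the intersections
of $M$ and $N$ with the base group. The groups $N'=N_0^{(1)}$ and
$N''=N_0^{(2)}$ are normal in the two projections of $M_0$, so the
inductive hypothesis applies to them. Let $s'$ and $s''$ be their
functions. We let $M$ act on the disjoint union of $E'$ and $E''$. For
$x\in E'$ and $z\in E''$, Lemma~\ref{weight}(a) gives
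\begin{equation}\label{slack}
s(x,z)\geq s'(x)+s''(z)+
\begin{cases}
0&\text{if }N=N_0,\\
1&\text{if }N\neq N_0\text{ and }z\notin x^N,\\
-2&\text{if }N\neq N_0\text{ and }z\in x^N.
\end{cases}
\end{equation}
The $M$-orbit of $(x,z)$ determines the unordered pair of orbits $x^M$,
$z^M$. Since $N\trianglelefteq M$, it also determines whether $z\in x^N$.

Now fix $x$ and $z$ maximizing $s'$ and $s''$, so that $s'(x)\geq0$ and
$s''(z)\geq0$. When (A) holds for $N'$, let it be witnessed by $x,y$. When
it holds for $N''$, let it be witnessed by $z,z'$.

\emph{Case 1: $N=N_0$ or $z\notin x^M$.} If (A) holds for $N''$, then by
\eqref{slack} the points $(x,z),(x,z')$ give (A) for $N$. If it holds for
$N'$, use $(x,z),(y,z)$. If it fails for both, then $\Omega'$ and
$\Omega''$ are the $M_0$-orbits of $x$ and $z$. An element of
$N\setminus N_0$ would interchange these sets and force $z\in x^M$. So
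$N=N_0$, and \eqref{slack} gives (B).

\emph{Case 2: $N\neq N_0$, $z\in x^M$ and $x^M\neq x^N$.} Every $N$-orbit
in $x^M$ meets $E''$. Choose $z_1,z_2\in x^M\cap E''$ with $z_1\notin x^N$
and $z_2\in x^N$. Then $s''(z_i)=s''(z)$, so $s(x,z_1)\geq1$ and
$s(x,z_2)\geq-2$. These two points give (A).

\emph{Case 3: $N\neq N_0$ and $z\in x^M=x^N$.} If (A) holds for both $N'$
and $N''$, then \eqref{slack} gives $s(x,z')+s(y,z)+s(x,z)\geq0$. The
better of the first two points, together with $(x,z)$, then gives (A).
Otherwise $x^N=\Omega'\cup\Omega''$, so $N'$ is transitive on $\Omega'$ and
1) applies to it. If (A) holds for $N''$, then
\[2s(x,z)+s(x,z')\geq3s'(x)-3\geq0,\]
which is (A). Suppose finally that (A) fails for $N''$, so that $s''\geq0$
on $\Omega''$. If $k\geq2$, then $s'\geq2$ on $\Omega'$, and \eqref{slack}
gives (B). If $k=1$, then $|N'|\geq8$ and $|N''|\geq8$, so $|N|\geq2^7$.
For $v\in\Omega_1$ we have $w(N_v)\leq w(D_8)=4$, and again (B) holds.
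\end{proof}

\begin{theorem}\label{coprime}
Let $V$ be a faithful completely reducible module for an admissible group
$H$. Then $w(H_v)^{p+1}\leq|H|$ for some $v\in V$.
\end{theorem}

\begin{proof}
Suppose that $V$ is a direct sum of two nonzero submodules. By Clifford's
theorem, the groups $H^{(1)}$ and $H^{(2)}$ act completely reducibly on
them. We are then done by induction and Lemma~\ref{weight}(a).

So let $V$ be irreducible. Over the field $\End_H(V)$, it is a tensor
product of faithful irreducible modules for the Sylow subgroups of $H$
(compare \cite[\S2]{HLRS}). The stabilizer of a nonzero pure tensor is the
product of its Sylow subgroups, and these are the stabilizers of the
factors. By Lemma~\ref{weight}(a), it suffices to treat an irreducible
$p$-group $H$ over a finite field, for each prime $p$. A zero vector can
always be replaced by a nonzero one.

Now $V=W^n$ and $H\leq R\wr\Sy_n$, where $R$ is a primitive $p$-subgroup of
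$\GL(W)$ and $n$ is a power of $p$. The abelian normal subgroups of $R$ are
cyclic and act semiregularly on $W\setminus\{0\}$. Thus $R$ is cyclic,
generalized quaternion, or dihedral or semidihedral of order at least $16$.
If $R$ has a regular orbit on $W$, as it does in the first two cases, apply
Lemma~\ref{wreath}.

Otherwise $p=2$. The stabilizer of each nonzero vector is then generated by
an involution outside the cyclic maximal subgroup of $R$, and such an
involution has at least four conjugates. Suppose that $R$ has two different
orbits $X_0$ and $X_1$ on nonzero vectors. Choose $x_0\in X_0$ and
$x_1,x_2\in X_1$ with three different stabilizers. A subgroup $B\leq R$
containing $i$ of these three involutions has order at least $2i$, and
hence at least $2^i$. So Lemma~\ref{wreath} applies with $d=1$.

Finally, suppose that $R$ is transitive on nonzero vectors. Then $|W|$ is a
proper prime power, and $|W|-1=|R|/2$ is a power of $2$. Hence $|W|=9$ and
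$|R|=16$. So $H$ is conjugate to a subgroup of some $\Gamma_k$, and
Lemma~\ref{exceptional} applies.
\end{proof}

We also need a result in the noncoprime situation.

\begin{lemma}\label{modular}
Let $X$ have a nilpotent normal $p$-complement and satisfy $\bO_p(X)=1$.
Let $V$ be a faithful $\FF_pX$-module and $P$ a $p$-subgroup of $X$. Then
$|P_v|^{p+1}\leq|P|$ for some $v\in V$. If $p$ is odd or $P$ is abelian,
then $P$ has a regular orbit on $V$.
\end{lemma}

\begin{proof}
The last assertion is known for every solvable $X$ with $\bO_p(X)=1$. It is
due to Espuelas \cite{Espuelas}; see also \cite[\S7]{MW} for odd $p$ and
\cite{Yang} for abelian $P$. So let $p=2$.

Let $Y$ be the kernel of $\bO_{2'}(X)$ on the socle of $V$. The submodule
$[V,Y]$ meets the socle trivially, so $Y=1$. As $\bO_2(X)=1$, the group $X$
is faithful on the socle, and we may assume that $V$ is completely
reducible. By \eqref{prod}, Clifford's theorem and induction, we may assume
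that $V$ is irreducible. Then $V=W^n$ and $X\leq R\wr\Sy_n$, where
$R\leq\GL(W)$ is primitive and has a nilpotent normal $2$-complement $N$.
By Lemma~\ref{wreath}, it suffices to show that a Sylow $2$-subgroup $Q$ of
$R$ has a regular orbit on $W$.

The characteristic abelian subgroups of $N$ are cyclic. By P.~Hall's
theorem \cite[III.13.10]{Huppert}, $N$ is a central product of the cyclic
group $Z=\bZ(N)$ and extraspecial groups. Write $|N:Z|=e^2$ with
$e=\prod r^{n_r}$. The group $Z$ generates a field $\FF_q$ in $\End(W)$.
Every prime divisor of $e$ divides $q-1$, and $m=\dim_{\FF_q}W\geq e$. Let
$Q_0=\bC_Q(Z)$. Then $Q/Q_0$ embeds in $\Aut(\FF_q)$. Since $\bO_2(R)=1$,
the group $Q_0$ is faithful on $N/Z$, and so it embeds in
$\prod\Sp_{2n_r}(r)$.

Let $i_0$ and $i_1$ be the numbers of involutions in $Q_0$ and in
$Q\setminus Q_0$. The latter lie in one coset of $Q_0$, so $i_1\leq|Q_0|$.
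They are semilinear and not linear, so each fixes $|W|^{1/2}$ vectors. An
involution $t\in Q_0$ inverts an element $y\in N\setminus Z$ of odd prime
order $r$. As $y$ is conjugate to $yz$ for $z\in Z$ of order $r$, its $r$
eigenspaces have equal dimension. The involution $t$ interchanges $r-1$ of
them in pairs, so $\dim\bC_W(t)\leq m(r+1)/(2r)\leq2m/3$. It therefore
suffices to prove that
\begin{equation}\label{count}
i_0(|W|^{2/3}-1)+i_1(|W|^{1/2}-1)<|W|-1.
\end{equation}
This is clear if $e=1$, and also if $2|Q_0|\leq|W|^{1/3}$.

Let $e>1$. From $|\Sp_{2k}(r)|_2\leq2^{k-1}(r^2-1)^k$ we get
$2|Q_0|\leq e^3$. If $e$ is not a power of $3$, then $q\geq8$ and
$2|Q_0|\leq2^e\leq|W|^{1/3}$. (For $e=5$ and $e=7$, use $|Q_0|\leq8$ and
$|Q_0|\leq16$.) If $e$ is a power of $3$ and $e\geq27$, then
$e^3\leq4^{e/3}\leq|W|^{1/3}$. If $e=9$, then $Q_0\leq Q_8\wr C_2$, so
$i_0\leq11$, $i_1\leq128$ and $|W|\geq2^{18}$. If $e=3$, then $Q_0\leq Q_8$
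and $|W|\geq64$. Here $i_0\leq1$, and $i_1\leq6$ because an automorphism of
$Q_8$ inverts at most six elements. In both of these cases \eqref{count}
holds.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec-nilpotent}

We begin by passing from simple groups to their direct products.

\begin{lemma}\label{semisimple}
Let $E$ be a direct product of nonabelian simple groups, and let
$A\leq\Aut(E)$ be admissible. Then $(|A_\theta|/\theta(1))^{p+1}\leq|A|$
for some $\theta\in\Irr(E)$. If $b(E)<p^p$, then $|A_\theta|\leq\theta(1)$
for some $\theta\in\Irr(E)$.
\end{lemma}

\begin{proof}
By \eqref{prod} and induction, we may assume that $E=S^n$ with $S$ simple,
and that $A\leq\Aut(S)\wr\Sy_n$ is transitive on the factors. We apply
Theorem~\ref{simple}, noting that (i) implies (ii) with $\eta=1_S$. If (ii)
holds, use Lemma~\ref{wreath} with $X=\Irr(S)$, with $d$ the degree, and
with $X_0$ the set of characters of degree $\eta(1)$. If (iii) holds, take
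$\theta$ of degree $b(S)^n$. Then
$|A|^p\leq(\kappa a)^{pn}\leq\theta(1)^{p+1}$, which gives the first
assertion.

Suppose that $b(E)<p^p$. If $n=1$, take $\theta$ of degree $b(S)$. This
works by (i), or because $S=\PSL_2(8)$ and $A_\theta\leq S$. If $n>1$, then
$n\geq p$ and so $b(S)<p$. Thus $p$ is odd, and (i) gives $a=1$. So $A$ has
odd order and permutes the factors faithfully. By Gluck's theorem
\cite[Corollary 5.7]{MW}, some set of factors has trivial stabilizer in
$A$. Take $\theta$ nonprincipal on exactly those factors.
\end{proof}

The next lemma is what allows us to work modulo $\bF(G)$.

\begin{lemma}\label{reduction}
Let $H$ be a nilpotent subgroup of $G$, and put
$\overline H=H\bF(G)/\bF(G)$. Then $\overline H$ has sections
$H_1,H_2,H_3$, with $|H_1||H_2||H_3|\leq|\overline H|$, such that the
following hold.
\begin{enumerate}
\item[(a)] $H_1$ has a faithful completely reducible module $W_1$.
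\item[(b)] $H_2\leq\Aut(E)$, where $E$ is a section of $G$ and is a
possibly trivial direct product of nonabelian simple groups.
\item[(c)] For each prime $r$, the group $P_r=\bO_r(H_3)$ lies in a group
$X_r$ that has a nilpotent normal $r$-complement, satisfies $\bO_r(X_r)=1$,
and has a faithful module $V_r$ over $\FF_r$.
\item[(d)] For all $v\in W_1$, $\theta\in\Irr(E)$ and $u_r\in V_r$,
\[\frac{|\overline H|}{b(G)}\leq
w\big((H_1)_v\big)\cdot\frac{|(H_2)_\theta|}{\theta(1)}\cdot
\prod_r|(P_r)_{u_r}|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bF(G/\Phi(G))=\bF(G)/\Phi(G)$, we may assume that $\Phi(G)=1$. By
Gasch\"utz's theorems \cite[III.4.4, III.4.5]{Huppert}, $F=\bF(G)$ is
abelian, $G=F\rtimes K$ for some $K$, and $V=\Irr(F)$ is a completely
reducible $K$-module. Replacing $H$ by $HF\cap K$, we may assume that
$H\leq K$, so that $H\cong\overline H$. Let $L$ be the layer of $K$, that
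is, the product of its subnormal quasisimple subgroups. Put $E=L/\bZ(L)$.
By Clifford's theorem, $V=U\oplus U'$ with $U=\bC_V(L)$ and $U'=[V,L]$.

\medskip
1) \textbf{The sections.} Let a nilpotent group $N$ act on
$M=\bigoplus_rM_r$, where $M_r$ is an elementary abelian $r$-group. Put
\[M(N)=\bigoplus_r\bC_{M_r}(\bO_r(N)).\]
This is a completely reducible $N$-module. By Thompson's $A\times B$ lemma,
an $r'$-element of $N$ that centralizes $M(N)$ also centralizes $M_r$. By
Maschke's theorem, there is a projection $\rho:M\to M(N)$ whose $r$-part
commutes with $\bO_{r'}(N)$. Splitting an element of $N$ into its $r$-part
and $r'$-part, for each $r$ in turn, we see that
\begin{equation}\label{projection}
N_m\leq N_{\rho(m)}\qquad\text{for all }m\in M.
\end{equation}

Now define successively
\[W_1=U(H),\quad A=\bC_H(W_1),\quad B=\bC_A(L),\quad
W_2=U'(B),\quad C=\bC_B(W_2).\]
Let $\rho_1:U\to W_1$ and $\rho_2:U'\to W_2$ be the projections for $H$ and
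$B$. Set $H_1=H/A$, $H_2=A/B$ and $H_3=C$. Then (a) is clear. Part (b)
holds because $L$ is perfect, so that $\Aut(L)$ embeds in $\Aut(E)$.

For (c), let $V_r$ be the $r$-part of $V$, and let $K_r$ be the centralizer
in $K$ of the $r'$-part. Then $P_r\leq K_r$ by the $A\times B$ lemma. The
group $\bC_K(V)$ is normal in $G$ and meets $F$ trivially, so its Fitting
subgroup is trivial. Hence $\bF(K_r)$ is faithful on $V_r$, and by complete
reducibility it is an $r'$-group. The layer of $K_r$ lies in $L$, which
$P_r$ centralizes. Since the generalized Fitting subgroup of $K_r$ contains
its centralizer, $P_r$ acts faithfully on $\bF(K_r)$. So
$X_r=\bF(K_r)P_r$ satisfies $\bO_r(X_r)=1$ and is faithful on $V_r$.

\medskip
2) \textbf{A linear character of $F$.} The group $L$ commutes with $B$, so
it preserves each homogeneous component of the $B$-module $W_2$. If a
component were irreducible, the perfect group $L$ would act on it through
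the multiplicative group of a field, and hence trivially. This is
impossible, since $\bC_{U'}(L)=0$. Thus every irreducible constituent of
$W_2$ occurs at least twice.

The nilpotent group induced by $B$ on such a constituent acts coprimely. A
solvable group acting faithfully and coprimely has two points whose
stabilizers meet trivially \cite{Dolfi}. Hence there is $v'\in W_2$ with
$B_{v'}=C$.

Let $v$, $\theta$ and the $u_r$ be given, and put $u=\sum_ru_r$. Adding a
suitable element of $W_1\oplus W_2$ to $u$, we obtain $\lambda=\mu+\mu'$
with
\[\mu\in U,\qquad\mu'\in U',\qquad\rho_1(\mu)=v,\qquad\rho_2(\mu')=v'.\]
By \eqref{projection}, $H_\mu\leq H_v$ and $B_\lambda\leq B_{v'}=C$. As $C$
centralizes $W_1\oplus W_2$, it follows that
\[B_\lambda=C_u=\prod_r(P_r)_{u_r}.\]

\medskip
3) \textbf{Characters over $\lambda$.} Put $Y=LA$, $D=\bC_Y(L)$ and
$J=Y_\lambda$. The character $\lambda$ extends to $F\rtimes J$, so some
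$\chi\in\Irr(FY)$ over $\lambda$ has degree $|Y:J|\,b(J)$. Since $B\leq D$,
\[\chi(1)\geq|D:D\cap J|\cdot|Y:JD|\,b(JD/D)\geq|B:B_\lambda|\,b(Y/D).\]
The group $Y/D$ contains $E$ as a normal subgroup and $H_2$ as a subgroup.
Therefore $b(Y/D)\geq|H_2:(H_2)_\theta|\,\theta(1)$, and
\begin{equation}\label{chi}
\chi(1)\geq\frac{|A|\,\theta(1)}{|(H_2)_\theta|\,|B_\lambda|}.
\end{equation}

Since $Y$ centralizes $W_1$, we have $H\cap Y=A$. So $FY$ is normal in
$FLH$, with quotient $H_1$. If $h\in H$ fixes $\chi$, then $\lambda^h$ is
$Y$-conjugate to $\lambda$. As $L$ centralizes $U$, this gives
$\mu^h=\mu^a$ for some $a\in A$. Hence $h\in H_\mu A\leq H_v$.
Lemma~\ref{weight} now yields $b(G)\geq\chi(1)|H_1|/w((H_1)_v)$. Together
with \eqref{chi}, this proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The groups $H_1,H_2,H_3$ of Lemma~\ref{reduction} are admissible. Choose
$v$ by Theorem~\ref{coprime}, $\theta$ by Lemma~\ref{semisimple}, and the
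$u_r$ by Lemma~\ref{modular}. The three factors in
Lemma~\ref{reduction}(d) are then at most $|H_i|^{1/(p+1)}$ for $i=1,2,3$.
Hence
\[|\overline H|/b(G)\leq|\overline H|^{1/(p+1)},\]
that is, $|\overline H|\leq b(G)^{1+1/p}$.

Suppose that $b(G)<p^p$. Then $|\overline H|<p^{p+1}$, so the first and
third factors are less than $p$. A nontrivial admissible group $X$ has a
subgroup of prime order at least $p$, so $|X|\geq w(X)\geq p$. Thus both
factors equal $1$. By the second part of Lemma~\ref{semisimple}, we can
choose $\theta$ so that the middle factor is at most $1$. Therefore
$|\overline H|\leq b(G)$.
\end{proof}

Taking $H$ to be a Sylow subgroup sharpens the bounds of
\cite{Lewis,QS,QY}.

\begin{corollary}
If $P$ is a Sylow $p$-subgroup of a finite group $G$, then
$|P/\bO_p(G)|\leq b(G)^{1+1/p}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmB}, noting that $P\cap\bF(G)=\bO_p(G)$.
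\end{proof}

\section{The abelian case and proof of Theorem \ref{thmA}}
\label{sec-abelian}

Here the only input on simple groups is \cite[Theorem 4.3]{HY}: if
$S\neq\Al_5$ is a nonabelian simple group, then every abelian subgroup of
$\Aut(S)$ has order at most $b(S)$.

\begin{lemma}\label{abelian}
Let $E$ be a direct product of nonabelian simple groups, and let
$A\leq\Aut(E)$ be abelian. Then $|A_\theta|\leq\theta(1)$ for some
$\theta\in\Irr(E)$.
\end{lemma}

\begin{proof}
By \eqref{prod} and induction, we may assume that $A$ is transitive on the
simple factors. Let $S$ be one of them, and let $A_1$ be its stabilizer in
$A$. An element of $A$ that centralizes $S$ centralizes every factor, so
$A_1$ embeds in $\Aut(S)$.

For a nonprincipal $\varphi\in\Irr(S)$, the character
$\theta=\varphi\times1\times\dots\times1$ has stabilizer $(A_1)_\varphi$ in
$A$. If $|A_1|\leq b(S)$, take $\varphi$ of degree $b(S)$. Otherwise
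$S=\Al_5$ and $A_1$ is cyclic of order $6$. A character $\varphi$ of degree
$3$ then has $|(A_1)_\varphi|=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The groups $H_1,H_2,H_3$ of Lemma~\ref{reduction} are now abelian. Write
$W_1$ as a direct sum of irreducible modules, and let $v$ have a nonzero
component in each. Then $(H_1)_v=1$. Choose $\theta$ by
Lemma~\ref{abelian}, and use Lemma~\ref{modular} to choose each $u_r$ in a
regular $P_r$-orbit. All three factors in Lemma~\ref{reduction}(d) are at
most $1$, so $|\overline H|\leq b(G)$.
\end{proof}

\begin{remark}
We have not determined the best exponent in Theorem~\ref{thmB} for a
$p$-group $H$ when $p$ is odd and not a Mersenne prime. It is not always
$1$. The group $G=\Al_5\wr C_5$ has $\bF(G)=1$ and $b(G)=4\cdot5^5$, while
its Sylow $5$-subgroups have order $5^6$.
\end{remark}

\end{document}
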